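# A short proof that the dual of compact ordered spaces is a variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini proved that the category of compact ordered spaces is dually equivalent to a variety of algebras with operations of at most countable arity. We deduce this from two short compactness lemmas. The main one finds the kernel of any homomorphism defined on an algebra of monotone continuous functions, by patching with the lattice term $f\vee(g\wedge u)$. Beyond elementary general topology, the only result we quote is Nachbin's ordered Urysohn lemma. A supplement, not needed for the theorem, gives explicit equational axioms.

## 1. Introduction

A *compact ordered space* is a compact space $X$ with a partial order that is closed in $X\times X$. These spaces and the monotone continuous maps form the category $\mathbf{PosComp}$. Write $I=[0,1]$, and let $C(X)$ be the set of monotone continuous maps $X\to I$. A *variety* is the category of all algebras of a given signature, possibly infinitary, that satisfy a given set of identities.

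**Theorem** (Abbadini [1]). *The category $\mathbf{PosComp}^{\mathrm{op}}$ is equivalent to a variety $\mathbf V$. The signature can be taken to consist of finitary operations and one operation of countably infinite arity, and the equivalence to be $X\mapsto C(X)$.*

### Previous proofs

Hofmann, Neves and Nora [9] proved that $\mathbf{PosComp}^{\mathrm{op}}$ is equivalent to a quasivariety, and asked whether it is equivalent to a variety. Abbadini's solution [1] introduces an auxiliary finitary variety, analyses its subdirectly irreducible members, and characterises its archimedean Cauchy complete members. His thesis [2] gives a finite axiomatisation.

The simplest previous proof that I know is due to Abbadini and Reggio [5]. It has the following ingredients:

1. the characterisation of varieties as exact categories with a regular projective regular generator;
2. Nachbin's separation and extension theorems, and descriptions of the epimorphisms and regular monomorphisms of $\mathbf{PosComp}$;
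3. a computation of pushouts of embeddings;
4. a translation of equivalence relations in $\mathbf{PosComp}^{\mathrm{op}}$ into closed preorders on $X+X$;
5. a Zorn's lemma argument showing that these relations are effective;
6. the Stone–Weierstrass theorem, to bound the arities.

Abbadini and Hofmann [3] extended the exactness argument to metric compact Hausdorff spaces and removed Zorn's lemma from step 5. They recently proved the metric analogue of the theorem by the same categorical route [4].

### What is new

The contribution is the proof, in particular the direct proof of Lemma 1. The correspondence between congruences and closed subsets appears in [5], in categorical form, as a consequence of exactness. Here we prove first, by a finite induction and one limit operation, that every kernel is agreement on a closed set.

That one lemma does two jobs. It represents every algebra of $\mathbf V$ by functions, and it recovers the points of $X$ from $C(X)$. Of the six ingredients above, only Nachbin's separation theorem and a Stone–Weierstrass argument remain, and we prove the latter in full (Lemma 2). The auxiliary variety and the structure theory of [1] are not needed either. Unlike the proof in [5], ours also supplies explicit operations.

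Several ideas are borrowed.

- Using a countable operation to compute limits goes back to Isbell [10]. Ours is a closed-form variant of the monotone operation of [9], which [1] uses to force the archimedean property.
- Lemma 2 is the classical Kakutani–Stone lattice argument. Ordered versions appear in [8] and [1].
- Chen [6] uses monotone continuous self-maps of $I$ as unary operations in a related duality.
- The induction in Lemma 1 is modelled on the familiar median proof that lattices have distributive congruence lattices, a theorem of Funayama and Nakayama [7].

### The quoted result

We work in ZFC and use the following form of Nachbin's ordered Urysohn lemma [11, Chapter I, Theorems 1 and 4]. Both [1] and [5] use it too.

> **(N)** If $X$ is a compact ordered space and $x\not\le y$ in $X$, then $f(x)>f(y)$ for some $f\in C(X)$.

By Tychonoff's theorem, every closed subset of a cube $I^S$, with the coordinatewise order, is a compact ordered space. The empty space is allowed.

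Sections 2–4 contain the whole proof.

## 2. The variety

For $r,s\in I$, put $r\oplus s=\min(r+s,1)$ and $r\ominus s=\max(r-s,0)$. Define $\delta\colon I^{\mathbb N}\to I$ by

$$
\delta(r_0,r_1,\dots)=\inf_{n\ge0}m_n,\qquad m_n=(r_0\vee\dots\vee r_n)\oplus2^{-n}.
$$

Let $\delta_N=m_0\wedge\dots\wedge m_N$. For $n>N$ we have $m_n\ge r_0\vee\dots\vee r_N\ge m_N-2^{-N}$. Hence

$$
\delta_N\ominus2^{-N}\le\delta\le\delta_N. \tag{1}
$$

So $\delta$ is a uniform limit of monotone continuous functions, and is itself monotone and continuous. Moreover, for $r\in I$,

$$
r-2^{-n}\le r_n\le r\ \text{ for all }n\quad\Longrightarrow\quad\delta(r_0,r_1,\dots)=r, \tag{2}
$$

because the hypothesis gives $r\le m_n\le r+2^{-n}$.

Make $I$ into an algebra with the following operations:

- the binary operations $\vee$ and $\wedge$;
- a constant for each $c\in I$;
- a unary operation for each $\varphi\in C(I)$;
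- the operation $\delta$.

**Let $\mathbf V$ be the variety defined by all identities true in $I$.** Each term involves only countably many variables, so up to renaming of variables these identities form a set.

All the operations are monotone and continuous. Thus $C(X)$ is a subalgebra of $I^X$ and belongs to $\mathbf V$. Precomposition makes $C$ a functor $\mathbf{PosComp}^{\mathrm{op}}\to\mathbf V$.

For any $r<s$ in $I$, some piecewise linear $\varphi\in C(I)$ equals $0$ on a neighbourhood of $r$ and $1$ on a neighbourhood of $s$. We call such an operation a *ramp*.

## 3. Two lemmas

In both lemmas, $X$ is a compact ordered space and $B$ is a subalgebra of $C(X)$.

**Lemma 1.** *For every homomorphism $h\colon B\to A$ there is a closed set $Z\subseteq X$ such that, for all $f,g\in B$,*

$$
h(f)=h(g)\iff f|_Z=g|_Z.
$$

*Proof.* Write $f\sim g$ for $h(f)=h(g)$, and put

$$
Z=\{x\in X: a(x)=b(x)\text{ whenever }a\sim b\}.
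$$

This set is closed, and the implication $\Rightarrow$ holds by definition.

Call an open set $U\subseteq X$ *null* if there are $u\sim v$ in $B$ with $u=0$ and $v=1$ on $U$. Every $x\notin Z$ has a null neighbourhood: choose $a\sim b$ with $a(x)<b(x)$, and apply a ramp for these two values to both $a$ and $b$.

*Claim. If $f\le g$ in $B$ and the set $\{f\ne g\}$ is covered by finitely many null sets $U_1,\dots,U_k$, then $f\sim g$.*

We use induction on $k$. If $k=0$, then $f=g$. Otherwise, take $u\sim v$ witnessing that $U_k$ is null, and put

$$
f'=f\vee(g\wedge u),\qquad g'=f\vee(g\wedge v).
$$

Then $f'\sim g'$. Both functions lie between $f$ and $g$, and on $U_k$ we have $f'=f$ and $g'=g$. So the sets $\{f\ne f'\}$ and $\{g'\ne g\}$ are covered by $U_1,\dots,U_{k-1}$. The induction hypothesis gives $f\sim f'$ and $g'\sim g$, which proves the claim.

Now suppose $f|_Z=g|_Z$. By comparing each of $f$ and $g$ with $f\vee g$, we may assume $f\le g$. Put

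$$
f_n=f\vee(g\ominus2^{-n})\in B.
$$

The set $\{f\ne f_n\}$ lies in $\{g-f\ge2^{-n}\}$. The latter set is compact and disjoint from $Z$, so finitely many null sets cover it. By the claim, $f\sim f_n$ for every $n$. Since $g-2^{-n}\le f_n\le g$ and $h$ preserves $\delta$, property (2) gives

$$
g=\delta(f_0,f_1,\dots)\sim\delta(f,f,\dots)=f.\qquad\blacksquare
$$

**Lemma 2.** *Suppose that whenever $x\not\le y$ there is $b\in B$ with $b(x)>b(y)$. Then $B=C(X)$.*

*Proof.* Let $f\in C(X)$ and $0<\varepsilon\le1$. Fix $x\in X$ and consider the compact set

$$
K=\{y\in X:f(y)\le f(x)-\varepsilon\}.
$$

If $y\in K$, then $x\not\le y$, since $f$ is monotone. The hypothesis and a ramp then give an element of $B$ that is $1$ at $x$ and $0$ near $y$. By compactness, a finite meet $u$ of such elements satisfies $u(x)=1$ and $u|_K=0$. (Empty meets are $1$ and empty joins are $0$.)

Let $b_x\in B$ be the meet of $u$ with the constant $f(x)\ominus\varepsilon$. Then $b_x\le f$: on $K$ the function $u$ vanishes, and off $K$ the constant is at most $f$. Also $b_x(x)\ge f(x)-\varepsilon$.

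As $x$ varies, the open sets $\{b_x>f-2\varepsilon\}$ therefore cover $X$. So a finite join $b$ of the functions $b_x$ satisfies $f-2\varepsilon\le b\le f$.

Thus for each $n$ there is $f_n\in B$ with $f-2^{-n}\le f_n\le f$. By (2), $f=\delta(f_0,f_1,\dots)\in B$. $\blacksquare$

## 4. Proof of the theorem

**The functor $C$ is essentially surjective.** Let $A\in\mathbf V$, and take one variable $x_a$ for each $a\in A$. The functions $I^A\to I$ defined by terms in these variables form a subalgebra $B$ of $C(I^A)$.

Two terms that define the same function form an identity of $I$, and hence of $A$. So evaluating terms in $A$ at $x_a=a$ gives a well-defined surjective homomorphism $h\colon B\to A$.

By Lemma 1, $h$ has the same kernel as the restriction map $B\to C(Z)$, for some closed $Z\subseteq I^A$. Hence $A$ is isomorphic to the image of this map. The image contains the coordinate functions, so it satisfies the hypothesis of Lemma 2. Therefore $A\cong C(Z)$.

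**The functor $C$ is full and faithful.** Let $X$ be a compact ordered space. By (N), the monotone continuous map

$$
e\colon X\to I^{C(X)},\qquad e(x)=(f(x))_{f\in C(X)},
$$

reflects the order. In particular it is injective. Since $X$ is compact and the cube is Hausdorff, $e$ is a homeomorphism onto its image.

Let $h\colon C(X)\to I$ be a homomorphism, and take $Z$ from Lemma 1. Since $h(0)\ne h(1)$, there is a point $x\in Z$. Each $f\in C(X)$ has the same image under $h$ as the constant function with value $h(f)$, so $f(x)=h(f)$. Thus $h$ is evaluation at $x$. This point is unique because $e$ is injective.

Now let $H\colon C(X)\to C(Y)$ be a homomorphism. For each $y\in Y$, the homomorphism $f\mapsto H(f)(y)$ is evaluation at a unique point $p(y)\in X$. So there is exactly one function $p\colon Y\to X$ with $H(f)=f\circ p$ for all $f$. The coordinates of $e\circ p$ are the monotone continuous functions $H(f)$. Hence $p$ is monotone and continuous.

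Therefore $C\colon\mathbf{PosComp}^{\mathrm{op}}\to\mathbf V$ is an equivalence. $\blacksquare$

**Remark 1.** Two further results of [1] follow at once for $\mathbf V$. Every member of $\mathbf V$ embeds in a power of $I$, so $\mathbf V=\mathrm{ISP}(I)$. By Lemma 2, the term functions $I^S\to I$ are exactly the monotone continuous maps, so $C(I^S)$ is the free algebra on $S$.

**Remark 2.** The proof works for any set of monotone continuous operations on $I$ of at most countable arity, provided the term operations include $\vee$, $\wedge$, the constants, the maps $r\mapsto r\ominus c$, a ramp for each pair $r<s$, and an operation satisfying (2).

In particular, it works for the signature of [1]. That signature consists of $\vee$, $\wedge$, $\oplus$, the operation $r\odot s=\max(r+s-1,0)$, the constants, and $\lim_n\rho_n$, where

$$
\rho_0=r_0,\qquad\rho_{n+1}=(r_0\vee\dots\vee r_{n+1})\wedge(\rho_n\oplus2^{-n}).
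$$

Indeed, $r\ominus c=r\odot(1-c)$, and the sums $(r\ominus c)\oplus\dots\oplus(r\ominus c)$ supply ramps. The limit is uniform, since $\rho_n\le\rho_{n+1}\le\rho_n+2^{-n}$, so it is monotone and continuous. Under the hypothesis of (2), induction gives $\rho_n=r_0\vee\dots\vee r_n$, which tends to $r$.

## 5. Supplement: explicit axioms

The theorem is now proved. Since [1] also gives a list of axioms for its variety, we add one for $\mathbf V$. Like the list in [1], and unlike the one in [2], it is infinite. Axioms (A4) and (A5) are adapted from [1].

Below, $\varphi$ and $\psi$ range over $C(I)$, and $s\le t$ abbreviates $s\vee t=t$. Note that each $\delta_N$ is a term not involving $\delta$.

- **(A1)** The laws of bounded distributive lattices for $\vee,\wedge,0,1$.
- **(A2)** $\varphi(x\vee y)=\varphi(x)\vee\varphi(y)$ and $\varphi(x\wedge y)=\varphi(x)\wedge\varphi(y)$.
- **(A3)** $\mathrm{id}(x)=x$; $\ \varphi(\psi(x))=(\varphi\circ\psi)(x)$; $\ \varphi(x)\vee\psi(x)=(\varphi\vee\psi)(x)$; $\ \varphi(x)\wedge\psi(x)=(\varphi\wedge\psi)(x)$; and $\varphi(x)=c$ when $\varphi$ is constant with value $c$.
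- **(A4)** $\delta(x,x,\dots)=x$ and $\delta\big((x\vee(y\ominus2^{-n}))_{n\ge0}\big)=x\vee y$.
- **(A5)** $\delta_N(x_0,\dots,x_N)\ominus2^{-N}\le\delta(x_0,x_1,\dots)\le\delta_N(x_0,\dots,x_N)$ for each $N$.

**Proposition.** *Axioms (A1)–(A5) define $\mathbf V$.*

*Proof.* The axioms hold in $I$; for the last two, use (2) and (1). Conversely, let $A$ satisfy them. By (A4), for $a,b\in A$,

$$
b\ominus2^{-n}\le a\ \text{ for all }n\quad\Longrightarrow\quad b\le a. \tag{3}
$$

*Step 1: every inequality $s\le t$ that is true in $I$ and does not involve $\delta$ is true in $A$.*

Let its variables be among $x_1,\dots,x_k$, with $k\ge1$. By (A2) and (A3), both sides can be rewritten as lattice combinations of terms $\varphi(x_i)$. Write $s$ as a join of meets and $t$ as a meet of joins. It suffices to compare each of these meets with each of these joins. Using (A3) to merge repeated variables and insert missing ones, we may therefore assume

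$$
s=\varphi_1(x_1)\wedge\dots\wedge\varphi_k(x_k),\qquad t=\psi_1(x_1)\vee\dots\vee\psi_k(x_k).
$$

Let $c\in I$, and let $\sigma\in C(I)$ vanish on $[0,c]$ and satisfy $\sigma\le c$. There is an index $i$ such that, for all $r\in I$, $\varphi_i(r)>c$ implies $\psi_i(r)>c$. Otherwise, choosing a counterexample $r_i$ for each $i$ would give $s>c\ge t$ at a point of $I^k$. For this index, $\sigma\circ\varphi_i\le\psi_i$ on $I$. So (A2) and (A3) give, in $A$,

$$
\sigma(s)\le\sigma(\varphi_i(x_i))\le\psi_i(x_i)\le t.
$$

Fix $m\ge2$. For $0\le j<m$, let $\sigma_j$ rise linearly from $0$ to $j/m$ on $[j/m,(j+1)/m]$ and be constant on either side. The preceding paragraph applies to $\sigma_j$ with $c=j/m$.

On $I$ we have $r\ominus(2/m)\le\bigvee_j\sigma_j(r)$. This is trivial for $r<1/m$; otherwise use the $j$ with $(j+1)/m\le r<(j+2)/m$. Hence (A3) gives, in $A$,

$$
s\ominus(2/m)\le\bigvee_j\sigma_j(s)\le t.
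$$

As $m$ is arbitrary, (3) gives $s\le t$ in $A$.

*Step 2: $A\in\mathbf V$.*

Let $B_0\subseteq C(I^A)$ consist of the functions defined by terms not involving $\delta$. By Step 1, evaluation of terms as in Section 4 gives a surjection $h\colon B_0\to A$ that preserves the finitary operations.

Define $Z$ as in Lemma 1. The proof of that lemma uses $\delta$ only in its last sentence. So, for $f\le g$ in $B_0$ agreeing on $Z$, it still shows that

$$
h(f)=h(f)\vee\big(h(g)\ominus2^{-n}\big)\quad\text{for all }n.
$$

By (3), $h(f)=h(g)$. Thus the conclusion of Lemma 1 holds for $h$, and $\iota(h(f))=f|_Z$ defines an injection $\iota\colon A\to C(Z)$ that preserves the finitary operations.

Let $a_0,a_1,\dots\in A$. By (A5) and (1), both $\iota(\delta(a_0,a_1,\dots))$ and $\delta(\iota a_0,\iota a_1,\dots)$ lie between $d_N\ominus2^{-N}$ and $d_N$, where $d_N=\delta_N(\iota a_0,\dots,\iota a_N)$. This holds for every $N$, so the two functions are equal. Hence $A$ is isomorphic to a subalgebra of $C(Z)$, and $A\in\mathbf V$. $\blacksquare$
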